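# The Christ–Kiselev theorem in quasi-Banach function lattices by summing a geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of both forms of the Mastyło–Sinnamon maximal theorem, in full generality and with the original constants. Sorting the truncations of a function by size gives one pointwise bound for the maximal function. Each constant in the theorem is then the sum of the same geometric series. The proof needs no duality and no renorming of the range space.

## 1. The theorem

Let $E$ and $F$ be nonzero quasi-Banach function lattices, real or complex, over two measure spaces. In each of them, if $f$ belongs to the space and $g$ is measurable with $|g|\le|f|$ a.e., then $g$ belongs to the space and $\|g\|\le\|f\|$. Let $\kappa_F$ be the least constant such that $\|g+h\|_F\le\kappa_F(\|g\|_F+\|h\|_F)$. We say that $F$ has the *Fatou property* if $0\le g_j\uparrow g$ a.e. and $\sup_j\|g_j\|_F<\infty$ imply that $g\in F$ and $\|g_j\|_F\to\|g\|_F$.

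Let $T:E\to F$ be bounded and linear. Let $\mathcal A$ be a *filtration* of the measure space of $E$, that is, a countable family of measurable sets totally ordered by inclusion. Put
$$
T^*f=\sup_{A\in\mathcal A}|T(f\chi_A)|.
$$

Fix $0<p<q\le\infty$ and set $1/\tau=1/p-1/q$. The *lower $p$-estimate* in $E$ and the *upper $q$-estimate* in $F$ are the inequalities
$$
\Big(\sum_i\|f_i\|_E^p\Big)^{1/p}\le L\,\Big\|\sum_i f_i\Big\|_E,
\qquad
\Big\|\sum_i g_i\Big\|_F\le U\Big(\sum_i\|g_i\|_F^q\Big)^{1/q}
$$
for finite families of disjointly supported functions, with the usual modification if $q=\infty$. Let $L,U\in[1,\infty]$ be the best constants, and let $\ell_2,u_2$ be the best constants for families of two functions.

For $\ell,u,\kappa\ge1$ define
$$
\Gamma(\ell,u,\kappa)=\frac{u(1+\kappa^{-\tau})^{1/q}}{\kappa^{-\tau/p}-\big(\ell^pu^p(1+\kappa^{-\tau})^{p/q}-1\big)^{1/p}} .
$$
Since $1-p/q=p/\tau$, the denominator is positive exactly when $\ell u<(1+\kappa^{-\tau})^{1/\tau}$. In particular, it is positive when $\ell=u=1$.

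**Theorem** (Mastyło–Sinnamon [MS]). *Suppose that $F$ has the Fatou property.*

**(a)** *If $\ell_2u_2<(1+\kappa_F^{-\tau})^{1/\tau}$, then $\|T^*\|\le\Gamma(\ell_2,u_2,\kappa_F)\,\|T\|$.*

**(b)** *If $L,U<\infty$ and $F$ is a Banach space, then $\|T^*\|\le\Gamma(1,1,1)\,LU\,\|T\|$.*

**(c)** *If $L,U<\infty$, then $\|T^*\|\le\Gamma(1,1,\kappa_q)\,LU\,\|T\|$, where $\kappa_q=\max\{2,2^{1/q}\}$.*

Part (a) is Theorem 3.1 of [MS], whose Banach case is $\kappa_F=1$. Parts (b) and (c) are the two assertions of Theorem 3.2 of [MS].

### Earlier proofs

Christ and Kiselev [CK] proved the case $E=L^p$, $F=L^q$, $1\le p<q$, with constant $(1-2^{1/q-1/p})^{-1}$. They pass to a nonatomic measure space and decompose it dyadically. Cho, Koh and Lee [CKL] treated Lorentz and Orlicz spaces, and Dabhi [D] obtained variational bounds in Lorentz spaces. For Lebesgue spaces, Tao [T] replaced the dyadic decomposition by an induction on the number of sets; see also Bulj and Kovač [BK, Lemma 6].

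The only earlier proof of the full theorem that I know is the one in [MS]. It obtains (a) by linearizing $T^*$ and running Tao's induction on triangular sums, which leads to a nonlinear inequality for the constant. It then reduces (b) and (c) to the same induction through three renormings:

- a new quasi-norm on $E$ (Lemma 2.2);
- a new norm on $F$ in the Banach case (Lemma 2.3), built from Köthe duality, Nakano's theorem and the duality between upper and lower estimates (Proposition 2.1);
- a different quasi-norm on $F$ in the general case (Lemma 2.4).

### What is new

The proof below has a single lemma, which involves neither $T$ nor $F$. It expands all the truncations $f\chi_A$ in one family of pieces whose sizes decay geometrically. This bounds $T^*f$ pointwise, and the quasi-norm of $F$ is applied only afterwards.

This order of operations is what removes the machinery. An induction on norms pays the constant of the upper estimate at every step, so in (b) and (c) that constant must first be reduced to $1$ by renorming. Here $U$ is paid only once. Both renormings of $F$ and all the duality disappear, and we need neither triangular sums nor the nonlinear inequality. From the renorming of $E$ we keep only the defining formula and two immediate properties; we never need it to be a quasi-norm.

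Sections 2 and 3 contain the whole proof and use no outside result. Section 4 records two improvements of the theorem that follow from the same pointwise bound.

Several ingredients are borrowed. Bounding a maximum by a sum of maxima is the classical chaining idea, used in [CK]. Estimating what remains after a threshold is crossed is also the basic step in [T] and [MS], and the second condition in (1) below is the quasi-superadditivity of [MSS]. The functional (6) and the value of $\beta$ are taken from [MS].

## 2. Expanding the truncations

Write $\mathbb N=\{0,1,2,\dots\}$, and $|\mathbf k|=k_1+\dots+k_d$ for $\mathbf k\in\mathbb N^d$.

**Lemma.** *Let $\mathcal A$ consist of $n$ sets, let $0<\beta<1\le\ell$, and put $\sigma=(\ell^p-\beta^p)^{1/p}$. Suppose that $\rho:E\to[0,\infty)$ vanishes exactly at $0$ and that, for disjointly supported $g,h$,*
$$
\rho(g)\le\rho(g+h),\qquad \rho(g)^p+\rho(h)^p\le\ell^p\rho(g+h)^p. \tag{1}
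$$
*Then for each $f\in E$ there are functions $f_{\mathbf k}\in E$ $(\mathbf k\in\mathbb N^d,\ 1\le d\le n)$, only finitely many of them nonzero, such that*
$$
\rho(f_{\mathbf k})\le\sigma^{d-1}\beta^{|\mathbf k|}\rho(f),
$$
*and such that for every $A\in\mathcal A$ there are $k_1,\dots,k_n$ with*
$$
f\chi_A=f_{k_1}+f_{k_1k_2}+\dots+f_{k_1\dots k_n}.
$$

*Proof.* Given $h\in E$, sort the sets of $\mathcal A$ on which $h$ does not vanish a.e. into the classes
$$
\big\{A\in\mathcal A:\ \beta^{k+1}\rho(h)<\rho(h\chi_A)\le\beta^k\rho(h)\big\},\qquad k\in\mathbb N .
$$
If the $k$-th class is empty, put $P_kh=R_kh=0$. Otherwise let $B$ and $C$ be its smallest and largest members, and put
$$
P_kh=h\chi_B,\qquad R_kh=h\chi_{C\setminus B}.
$$
By (1), $\rho(R_kh)^p\le\ell^p\rho(h\chi_C)^p-\rho(h\chi_B)^p\le(\ell^p-\beta^p)\beta^{kp}\rho(h)^p$. Hence, for every $k$,
$$
\rho(P_kh)\le\beta^k\rho(h),\qquad \rho(R_kh)\le\sigma\beta^k\rho(h). \tag{2}
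$$
For each $A\in\mathcal A$ there is a $k$ with
$$
h\chi_A=P_kh+(R_kh)\chi_A . \tag{3}
$$
Indeed, take the class containing $A$, so that $B\subset A\subset C$. If $h\chi_A=0$, take any empty class.

Now define $f_{k_1\dots k_d}=P_{k_d}R_{k_{d-1}}\cdots R_{k_1}f$. Only finitely many of these are nonzero, since each $h$ has at most $n$ nonempty classes. The bound on $\rho(f_{\mathbf k})$ follows from (2). Applying (3) $n$ times gives
$$
f\chi_A=f_{k_1}+\dots+f_{k_1\dots k_n}+(R_{k_n}\cdots R_{k_1}f)\chi_A .
$$
The last term is zero. Indeed, a nonzero $R_kh$ vanishes on strictly more members of $\mathcal A$ than $h$ does, because it also vanishes on $B$; and $\mathcal A$ has only $n$ members. ∎

## 3. Proof of the theorem

By scaling we may assume that $\|T\|=1$. By the Fatou property we may assume that $\mathcal A$ is finite, with $n$ members. Let $q<\infty$ until the last paragraph.

A finite maximum $\max_i|g_i|$ is the disjoint sum $\sum_i|g_i|\chi_{S_i}$, where $S_i$ is the set on which $i$ is the first maximizing index. So for arbitrary $g_i\in F$,
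$$
\big\|\max_i|g_i|\big\|_F\le U\Big(\sum_i\|g_i\|_F^q\Big)^{1/q}, \tag{4}
$$
and for two functions $U$ can be replaced by $u_2$.

**The constant as a geometric series.** Let $\Gamma=\Gamma(\ell,u,\kappa)$ be the constant in the part being proved. Put
$$
\beta=\frac1{u(1+\kappa^{-\tau})^{1/q}},\qquad \sigma=(\ell^p-\beta^p)^{1/p},\qquad
K=u\Big(\sum_{k\ge0}(u\beta)^{kq}\Big)^{1/q}=u(1+\kappa^{\tau})^{1/q}.
$$
Since $\kappa K\beta=\kappa^{1+\tau/q}=\kappa^{\tau/p}$, the definition of $\Gamma$ reads $1/\Gamma=1/(\kappa K)-\sigma$. This number is positive, so $\kappa K\sigma<1$ and
$$
\Gamma=\sum_{d\ge1}\kappa^dc_d,\qquad\text{where } c_d=K^d\sigma^{d-1}. \tag{5}
$$

**The pointwise bound.** In (a), take $\rho=\|\cdot\|_E$, which satisfies (1) with $\ell=\ell_2$. In (b) and (c), take
$$
\rho(h)=\sup\Big(\sum_i\|h_i\|_E^p\Big)^{1/p}, \tag{6}
$$
the supremum being over all finite decompositions $h=\sum_ih_i$ with disjoint supports. Then $\|h\|_E\le\rho(h)\le L\|h\|_E$. For disjointly supported $g$ and $h$, joining their decompositions gives $\rho(g)^p+\rho(h)^p\le\rho(g+h)^p$. So (1) holds with $\ell=1$.

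Let $\rho(f)=1$. By homogeneity it suffices to prove $\|T^*f\|_F\le\Gamma$ in (a), and $\|T^*f\|_F\le U\Gamma$ in (b) and (c). In all cases $\|Th\|_F\le\rho(h)$, so the Lemma gives
$$
T^*f\le\sum_{d=1}^nD_d,\qquad D_d=\max_{\mathbf k\in\mathbb N^d}|Tf_{\mathbf k}|,\qquad \|Tf_{\mathbf k}\|_F\le\sigma^{d-1}\beta^{|\mathbf k|}. \tag{7}
$$

**Part (a).** Suppose that $\|g_k\|_F\le M\beta^k$ for $k\in\mathbb N$, with only finitely many $g_k$ nonzero. Splitting off $g_0,g_1,\dots$ one at a time by the two-function form of (4) gives
$$
\big\|\max_k|g_k|\big\|_F\le\Big(\sum_{k\ge0}u^{(k+1)q}\|g_k\|_F^q\Big)^{1/q}\le KM .
$$
Applying this to each of the $d$ indices in $D_d$ yields $\|D_d\|_F\le K^d\sigma^{d-1}=c_d$. Splitting off $D_1,D_2,\dots$ by the quasi-triangle inequality, we conclude from (5) that
$$
\|T^*f\|_F\le\sum_{d}\kappa^d\|D_d\|_F\le\Gamma .
$$

**Part (b).** Here and in (c) we have $u=1$, so $K^q=\sum_k\beta^{kq}$. Thus (7) gives
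$$
\Big(\sum_{\mathbf k\in\mathbb N^d}\|Tf_{\mathbf k}\|_F^q\Big)^{1/q}\le c_d . \tag{8}
$$
By (4), $\|D_d\|_F\le Uc_d$. The triangle inequality and (5), with $\kappa=1$, give $\|T^*f\|_F\le U\Gamma$.

**Part (c).** The positive weights $\kappa^dc_d$ have sum $\Gamma$, so (7) implies
$$
T^*f\le\Gamma\max_d\frac{D_d}{\kappa^dc_d}=\Gamma\max_d\max_{\mathbf k\in\mathbb N^d}\frac{|Tf_{\mathbf k}|}{\kappa^dc_d}.
$$
Apply (4) once, to the maximum over all pairs $(d,\mathbf k)$, and use (8). Since $\kappa=\kappa_q$ satisfies $\kappa^q\ge2$,
$$
\|T^*f\|_F\le U\Gamma\Big(\sum_{d\ge1}\kappa^{-dq}\Big)^{1/q}\le U\Gamma .
$$

**The case $q=\infty$.** An upper $\infty$-estimate implies the upper $q$-estimate with the same constant for every finite $q$, and we never used that $u_2$ or $U$ is optimal. The strict inequality assumed in (a) persists for large finite $q$. Apply the finite case and let $q\to\infty$. The constants converge to their values at $q=\infty$. ∎

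## 4. Two improvements

This section is not needed for the theorem. The bound (7) does not use the quasi-triangle inequality. We may therefore choose the parameters corresponding to $\kappa=1$ even when $F$ is not normed.

**Proposition.** *Let $F$ have the Fatou property and let $0<p<q<\infty$.*

**(i)** *If $\ell_2u_2<2^{1/\tau}$, then $T^*:E\to F$ is bounded, whatever the value of $\kappa_F$.*

**(ii)** *If $L,U<\infty$ and $r=q/(q+1)$, then*
$$
\|T^*\|\le\frac{2^{1/q}}{\big(1-(2^{p/q}-1)^{r/p}\big)^{1/r}}\;LU\,\|T\| .
$$

The hypothesis of (i) is weaker than that of (a) whenever $\kappa_F>1$. For fixed $q$ and $p\uparrow q$, the fraction in (ii) is $O\big((q-p)^{-1-1/q}\big)$, whereas $\Gamma(1,1,\kappa_q)\ge2^{q/(q-p)}$.

*Proof.* We keep the reductions and normalizations of Section 3.

(i) Take $(\ell,u,\kappa)=(\ell_2,u_2,1)$ and $\rho=\|\cdot\|_E$. Then $K\sigma<1$, so $c_d$ decreases geometrically, and $\|D_d\|_F\le c_d$ as in (a). By repeated halving, the quasi-norm of a sum of $2^j$ functions is at most $\kappa_F^{\,j}$ times the sum of their quasi-norms. Hence, with $D_d=0$ for $d>n$,
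$$
\|T^*f\|_F\le\sum_{j\ge0}\kappa_F^{\,j+1}\Big\|\sum_{2^j\le d<2^{j+1}}D_d\Big\|_F\le\sum_{j\ge0}\kappa_F^{\,2j+1}\,2^j\,c_{2^j}.
$$
The last series converges and does not depend on $n$.

(ii) Take $(\ell,u,\kappa)=(1,1,1)$ and $\rho$ as in (6). Then $K=2^{1/q}$ and $K\sigma=(2^{p/q}-1)^{1/p}$. Repeat the proof of (c) with the weights $c_d^{\,r}$. Since $(1-r)q=r$ and $1+1/q=1/r$,
$$
\|T^*f\|_F\le U\Big(\sum_{d\ge1}c_d^{\,r}\Big)\Big(\sum_{d\ge1}c_d^{(1-r)q}\Big)^{1/q}
=U\Big(\sum_{d\ge1}c_d^{\,r}\Big)^{1/r}=\frac{UK}{\big(1-(K\sigma)^r\big)^{1/r}} .
$$
Together with $\rho\le L\|\cdot\|_E$, this is the claim. ∎
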